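\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\La}{\varLambda}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A square-root R\'enyi theorem for Delone sets]{A square-root R\'enyi theorem for\\ Delone sets of finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'enyi's theorem says that any $n+1$ discrete $X$-rays determine a set of $n$ points. We show that, inside any Delone set of finite local complexity, any $C\sqrt n$ $X$-rays suffice, with $C$ depending only on the Delone set. This was known for lattices. In the plane, any $C\delta$ $X$-rays distinguish the finite subsets lying on curves of degree $\delta$, whatever their cardinality, and this order is optimal. Both results follow from a $p$-adic bound on the number of roots of a sum of $r$ powers of linear forms that is linear in $r$ and independent of the common exponent.
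\end{abstract}

\maketitle

\section{Introduction}

The \emph{$X$-ray} of a finite set in a direction $u$ records how many of its points lie on each line parallel to $u$. A basic question of \emph{discrete tomography} is how many $X$-rays are needed to single out a set of $n$ points. R\'enyi~\cite{R} and Heppes~\cite{He} showed that any $n+1$ directions will do. The two sets of alternate vertices of a regular $2n$-gon show that $n$ directions may fail. Improvements for restricted and for generic directions are given in~\cite{BL} and~\cite{MPS}.

In applications, the points are atoms of a solid, and the directions are dictated by its structure. One therefore fixes a Delone set $\La$ of admissible positions and asks for a bound that is valid for \emph{all} choices of directions. For lattices, this is~\cite[Problem~1]{AG}. Alpers and Larman~\cite{AL} showed that $n^{1/3-\varepsilon}$ lattice directions may fail, and Alpers~\cite{A} recently proved that any $(3+\varepsilon)\sqrt n$ directions suffice for large $n$.

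Less is known for aperiodic structures. For a class of Delone sets that includes the \emph{cyclotomic model sets}, Huck~\cite[Sec.~3]{H} observed that $n+1$ directions suffice and that $1+\lfloor\log_2n\rfloor$ do not. To our knowledge, it has remained open whether the upper bound can be made sublinear, even for the vertex sets of the Penrose and Ammann--Beenker tilings. The lattice result does not apply, because the slopes are no longer rational. In fact, for every $n\geq3$, R\'enyi's bound is attained in some cyclotomic model set.

We answer this question for every Delone set of finite local complexity, in every dimension, with a bound of order $\sqrt n$; cf.~Proposition~\ref{types} and Theorem~\ref{main}(a). In the plane, the number of $X$-rays is controlled by the degree of a curve through the points, however many points there are; cf.~Theorem~\ref{main}(c). For model sets of prime power order $N$, with the prime fixed, we also locate the transition between the two regimes. R\'enyi's bound is sharp for $N$ directions, it remains sharp up to a constant factor only for $O(N)$ directions, and the square-root law holds with a constant independent of $N$ from order $N\log N$ directions onwards; cf.~Theorem~\ref{cyc}. We do not determine the optimal exponent of $n$, which is unknown even for $\Z^2$.

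Valuations were introduced into the subject by Gardner and Gritzmann~\cite{GG} and were used over number fields in~\cite{H}. Our outline is that of~\cite{A}: pass to the first non-zero moment form, split its roots into two $p$-adically separated groups, and look at a coefficient of minimal weight. Once a suitable valuation is available, that argument can be adapted to give a quadratic bound for each fixed $\La$. However, it loses the logarithm of the degree of the moment form. The main new step, Theorem~\ref{roots}, removes the degree altogether, and the results on curves and on the transition depend on this. Degree-free $p$-adic bounds of a similar kind were obtained for sparse polynomials by Lenstra~\cite{Le}.

\section{Preliminaries and Notation}

Throughout, $d\geq2$. A set $\La\subset\R^d$ is a \emph{Delone set} if it is uniformly discrete and relatively dense. It has \emph{finite local complexity} if every bounded set contains only finitely many elements of $\La-\La$. A \emph{$\La$-direction} is the direction of a non-zero element of $\La-\La$. The members of a set of directions are always pairwise non-parallel. A \emph{curve of degree at most $\delta$} is the zero set of a non-zero polynomial of degree at most $\delta$ on $\R^2$.

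\begin{defi}
A \emph{ghost} for a set $U$ of directions is a non-zero function $\mu\colon\R^d\to\C$ of finite support whose sum over each line with direction in $U$ vanishes. For $m\geq2$, let $\psi_\La(m)$ be the least $n$ such that two different $n$-point subsets of $\La$ have the same $X$-rays in some set of $m$ directions. We put $\psi_\La(m)=\infty$ if there is no such $n$.
\end{defi}

If $F\neq F'$ are two such subsets, then the directions are $\La$-directions, and $1_F-1_{F'}$ is a ghost supported on at most $2n$ points. A subset of $\La$ with fewer than $\psi_\La(m)$ points is \emph{determined} by any $m$ $X$-rays, in the sense that no other finite subset of $\La$ shares them. The theorem of R\'enyi and Heppes gives $\psi_\La(m)\geq m$.

\begin{ex}\label{nonflc}
Choose a regular $2m$-gon for each $m\geq2$, in such a way that all the vertices have mutual distances at least $3$. Delete from $\Z^2$ the points at distance less than $1/2$ from a vertex, and then add the vertices. The result is a Delone set with $\psi_\La(m)=m$ for all $m$. Thus some hypothesis on $\La$ is needed.
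\end{ex}

A non-zero complex binary form of degree $q$ will be written as
\begin{equation}\label{form}
P(s,t)=\sum_{i=0}^qc_i\,s^it^{q-i},\qquad c_i=\binom qi h_i\,.
\end{equation}
It has $q$ \emph{roots} $s/t\in\C\cup\{\infty\}$, counted with multiplicity.

\begin{defi}
The \emph{rank} of $P$ is the least degree $r\geq1$ of a non-zero binary form $B$ with $B(\partial_s,\partial_t)P=0$.
\end{defi}

This number is also known as the border rank. It is invariant under invertible linear substitutions, and a sum of $r$ $q$th powers of linear forms has rank at most $r$. For $B=\sum_jb_jX^jY^{r-j}$, the equation $B(\partial_s,\partial_t)P=0$ is equivalent to
\begin{equation}\label{rec}
\sum_{j=0}^rb_jh_{l+j}=0\qquad(0\leq l\leq q-r)\,.
\end{equation}

\begin{fact}[Sylvester; see {\cite[Theorem 1.44]{IK}}]\label{sylv}
If $P$ has degree $q$ and rank $r$, then $2r\leq q+2$. The partial derivatives of $P$ of all orders, including $P$ itself, span a space of dimension $r(q+2-r)$.
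\end{fact}

A \emph{valuation} on a field is a map $v$ to $\R\cup\{\infty\}$ that is infinite exactly at $0$ and satisfies $v(xy)=v(x)+v(y)$ and $v(x+y)\geq\min\{v(x),v(y)\}$. A sum with a unique term of least valuation is non-zero. Every valuation on a subfield of $\C$ extends to $\C$. A root at $\infty$ is assigned the valuation $-\infty$. We use Newton polygons in the following form; see~\cite[Ch.~IV]{Ko}.

\begin{fact}\label{newton}
Let $v$ be a valuation on $\C$, let $P$ be as in~\eqref{form}, and let $\tau\in\R$. The function $i\mapsto v(c_i)+\tau i$ attains its minimum at the number of roots $z$ with $v(z)>\tau$, and also at the number of roots $z$ with $v(z)\geq\tau$.
\end{fact}

\section{General results on ghosts}

Let $\kk$ be a subfield of $\R$. A set of directions is \emph{defined over $\kk$} if, in the coordinates of some basis of $\R^d$, each of them is parallel to a vector in $\kk^d$. The next lemma and parts (a) and (b) of Proposition~\ref{moment} are contained, for $\kk=\Q$, in~\cite[Secs.~2 and~3]{A}. We include the short proofs.

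\begin{lem}\label{plane}
Let $\mu$ be a ghost in $\R^d$ for $m\geq2$ directions defined over $\kk$. Then there is a ghost in $\R^2$, with a support of the same cardinality, for $m$ directions parallel to vectors in $\kk^2$.
\end{lem}
\begin{proof}
Choose coordinates in which the directions are parallel to $u_1,\dots,u_m\in\kk^d$. We need a linear map $T\colon\R^d\to\R^2$ that is injective on $\supp\mu$ and satisfies $\det(Tu_i,Tu_j)\neq0$ for $i\neq j$. These conditions exclude finitely many proper algebraic subsets of the space of matrices, so $T$ can be chosen rational. The preimage of a line parallel to $Tu_i$ is a union of lines parallel to $u_i$. Hence the image of $\mu$ under $T$ is the required ghost.
\end{proof}

For a ghost $\mu$ in $\R^2$, the entire function
$$
E(s,t):=\sum_{(x,y)}\mu(x,y)\exp(sx+ty)
$$
is non-zero, since distinct exponentials are linearly independent. The non-zero homogeneous part of lowest degree of its Taylor series is the \emph{moment form} of $\mu$.

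\begin{prop}\label{moment}
Let $\mu$ be a ghost in $\R^2$ for $m$ directions parallel to vectors in $\kk^2$. Let its moment form $P$ have degree $q$ and rank $r$.
\begin{itemize}
\item[(a)] $P$ has at least $m$ distinct roots in $\kk\cup\{\infty\}$. In particular, $q\geq m$.
\item[(b)] One has $\card\supp\mu\geq r(q+2-r)\geq rm/2$.
\item[(c)] If $\supp\mu$ lies on a curve of degree at most $\delta$, then $r\leq\delta$.
\end{itemize}
\end{prop}
\begin{proof}
Let $(u_1,u_2)\in\kk^2$ be one of the direction vectors. The function $-u_2x+u_1y$ is constant on the lines parallel to it, so $E(-\lambda u_2,\lambda u_1)=0$ for all $\lambda$. Hence $P(-u_2,u_1)=0$, which proves (a).

By Fact~\ref{sylv}, there are $r(q+2-r)$ forms $B_j$ such that the forms $B_j(\partial)P$ are linearly independent. These are the lowest homogeneous parts of the functions $B_j(\partial)E$, which are therefore linearly independent as well. All the functions $B_j(\partial)E$ lie in the span of the exponentials occurring in $E$. This gives the first inequality in (b). The second follows from $2r\leq q+2$ and $q\geq m$.

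If a non-zero polynomial $G$ vanishes on $\supp\mu$, then $G(\partial)E=0$. Let $B$ be the homogeneous part of $G$ of highest degree. If $\deg B>q$, then $B(\partial)P=0$ trivially. Otherwise, $B(\partial)P$ is the part of $G(\partial)E$ of degree $q-\deg B$, so it vanishes again. This proves (c).
\end{proof}

\section{Determination of finite subsets of Delone sets of $p$-adic type}

\subsection{Delone sets of $p$-adic type}

\begin{defi}
Let $p$ be a prime and let $e,Q$ be positive integers. A subfield $\kk$ of $\C$ is \emph{of type $(p,e,Q)$} if it has a valuation $v$ with $v(p)=1$ and $v(\kk^\times)=\frac1e\Z$ whose residue field has $Q$ elements. A Delone set $\La$ is \emph{of type $(p,e,Q)$} if the set of all $\La$-directions is defined over a real field of this type.
\end{defi}

A field may have many types. In a number field, a prime ideal above $p$ with ramification index $e$ and residue degree $f$ yields the type $(p,e,p^f)$.

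\begin{prop}\label{types}
Every Delone set $\La\subset\R^d$ of finite local complexity is of type $(p,1,p)$ for some prime $p$.
\end{prop}
\begin{proof}
By~\cite[Theorem 2.1]{La}, the additive group generated by $\La-\La$ is finitely generated. The coordinates of its elements thus generate a finitely generated field $\kk\subset\R$. By Cassels' theorem~\cite{C}, every finitely generated field of characteristic zero embeds into $\Q_p$ for infinitely many primes $p$. The valuation induced on $\kk$ by such an embedding has value group $\Z$ and residue field $\mathbb F_p$.
\end{proof}

\begin{rem}\label{alg}
Let $\La\subset\C$ be a Delone set such that $\La-\La$ lies in a number field $K$ that is closed under complex conjugation. This covers the algebraic Delone sets of~\cite{H}. Choose an $\R$-basis $z_1,z_2\in\La-\La$. By Cramer's rule, applied to $z=x_1z_1+x_2z_2$ and its conjugate, every $z\in\La-\La$ has coordinates $x_1,x_2\in K\cap\R$. Hence $\La$ has every type that $K\cap\R$ has.
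\end{rem}

\subsection{Recurrences and binomial coefficients}

In this subsection and in Proposition~\ref{gap}, $v$ is a valuation on $\C$ with $v(p)=1$. The \emph{powers of $p$} include $1$.

The first lemma shows that the coefficient $h_i$ of least weight in a residue class can be found near one of the two ends. For $D=1$, it corresponds to the determinant argument of~\cite[Lemma 4.2]{A}.

\begin{lem}\label{ends}
Let $P$ as in~\eqref{form} have rank $r$. Let $\tau\in\R$, let $D$ be a positive integer, and suppose that $h_{i_0}\neq0$. Then there is an index $i\equiv i_0\pmod D$ such that
$$
v(h_i)+\tau i\leq v(h_{i_0})+\tau i_0
$$
and such that $i<rD$ or $i>q-rD$.
\end{lem}
\begin{proof}
Put $b(X):=\sum_jb_jX^j$, with the coefficients from~\eqref{rec}. The product of the polynomials $b(\omega X)$ over all $D$th roots of unity $\omega$ is a non-zero polynomial of the form $\sum_{j=0}^rb'_jX^{jD}$. It equals $b(X)$ times a polynomial of degree at most $r(D-1)$. Taking the corresponding linear combination of the equations~\eqref{rec} gives
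\begin{equation}\label{rec2}
\sum_{j=0}^rb'_jh_{l+jD}=0\qquad(0\leq l\leq q-rD)\,.
\end{equation}

Among the indices congruent to $i_0$ modulo $D$, let $i$ be the smallest one that minimizes $v(h_i)+\tau i$. Let $j_0$ be the largest index that minimizes $v(b'_j)-\tau jD$. Assume that $rD\leq i\leq q-rD$. Then~\eqref{rec2} applies with $l:=i-j_0D$, and
$$
v(b'_jh_{l+jD})+\tau l=\big(v(b'_j)-\tau jD\big)+\big(v(h_{l+jD})+\tau(l+jD)\big)\,.
$$
For $j=j_0$, both brackets are finite and minimal. For $j>j_0$, the first bracket is strictly larger, and for $j<j_0$, the second one is. So the sum in~\eqref{rec2} has a unique term of least valuation, a contradiction.
\end{proof}

The roots of $P$ are governed by the $c_i$ rather than by the $h_i$. Within a residue class modulo a large power of $p$, little is lost in passing between the two.

\begin{lem}\label{binom}
Let $0\leq i<j\leq q$, and let $D$ be a power of $p$ that divides $j-i$. Then
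$$
v\Big(\binom qi\Big)-v\Big(\binom qj\Big)\leq\log_p(j/D)\,.
$$
\end{lem}
\begin{proof}
Since $\binom qj\binom ji=\binom qi\binom{q-i}{j-i}$, the left-hand side is at most
$$
v\Big(\binom ji\Big)=\sum_{l\geq1}\Big(\Big\lfloor\frac j{p^l}\Big\rfloor-\Big\lfloor\frac i{p^l}\Big\rfloor-\Big\lfloor\frac{j-i}{p^l}\Big\rfloor\Big)\,.
$$
Each summand is $0$ or $1$, and it vanishes unless $D<p^l\leq j$.
\end{proof}

\subsection{A $p$-adic theorem on sums of powers}

We first show that a form of small rank cannot have many roots on both sides of an annulus.

\begin{prop}\label{gap}
Let $P$ have rank $r$, and let $\alpha<\beta$ and $a_0$ be real numbers. Suppose that at least $a_0$ roots of $P$ have valuation at least $\beta$, and that at least $a_0$ roots have valuation at most $\alpha$. Then
$$
a_0<r+\frac8{\beta-\alpha}\log_p(10pr)\,.
$$
\end{prop}
\begin{proof}
Let $q$ be the degree of $P$, and put
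$$
\gamma:=\frac{\alpha+\beta}2,\qquad\eta:=\frac{\beta-\alpha}4,\qquad\tau:=\beta-\eta=\gamma+\eta\,.
$$
Let $a$ be the number of roots with valuation at least $\beta$, and let $a^*$ be the number of roots with valuation greater than $\gamma$. Interchanging $s$ and $t$ negates the valuations of the roots and replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$. We may therefore assume that $a^*\leq q/2$. Since $a_0\leq a\leq a^*$, it suffices to bound $a$, and we may assume that $a\geq r$.

Put $w(i):=v(c_i)+\tau i$. By Fact~\ref{newton}, applied with $\beta$ and with $\gamma$, the values $w(a)$ and $w(a^*)$ are finite, and all indices $i$ satisfy
\begin{align}
w(i)&\geq w(a)+\eta(a-i)\,,\label{left}\\
w(i)&\geq w(a^*)+\eta(i-a^*)\,.\label{right}
\end{align}
We claim that
\begin{equation}\label{claim}
\eta(a-rD)<\log_p(5a/D)
\end{equation}
for every power $D$ of $p$ with $rD\leq a$.

Choose $i_0$ so as to minimize $w(i)+\log_pi$ in the range $a\leq i\leq a^*$. Then $h_{i_0}\neq0$. The index $i$ provided by Lemma~\ref{ends} satisfies
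\begin{equation}\label{compare}
w(i)\leq w(i_0)+v\Big(\binom qi\Big)-v\Big(\binom q{i_0}\Big)\,.
\end{equation}

Suppose first that $i<rD$, so that $i<a\leq i_0$. By~\eqref{compare}, Lemma~\ref{binom} and the choice of $i_0$,
$$
w(i)\leq w(i_0)+\log_p(i_0/D)\leq w(a)+\log_p(a/D)\,.
$$
Together with~\eqref{left}, this gives $\eta(a-rD)<\log_p(a/D)$, and~\eqref{claim} follows.

Now suppose that $i>q-rD$, so that $i>q/2\geq i_0$. Put $x:=q/(2a)\geq1$, and note that $a^*/i_0\leq x$. We apply Lemma~\ref{binom} to the indices $q-i<q-i_0$. By~\eqref{compare} and the choice of $i_0$,
$$
w(i)\leq w(i_0)+\log_p(q/D)\leq w(a^*)+\log_px+\log_p(2xa/D)\,.
$$
On the other hand, $i-a^*>xa-rD\geq x(a-rD)$. Hence~\eqref{right} yields
$$
\eta(a-rD)<\frac{\log_p(2a/D)+2\log_px}{x}\leq\log_p(2a/D)+\log_p\big(x^{2/x}\big)\,.
$$
Since $x^{2/x}<5/2$ for all $x\geq1$, the claim~\eqref{claim} holds in this case too.

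If $a<2r$, then~\eqref{claim} with $D=1$ gives $a<r+\eta^{-1}\log_p(10r)$. If $a\geq2r$, choose the power $D$ of $p$ with $2rD\leq a<2prD$. Then $a-rD\geq a/2$, and~\eqref{claim} gives $a<2\eta^{-1}\log_p(10pr)$. The assertion follows in both cases.
\end{proof}

\begin{theorem}\label{roots}
Let $\kk\subset\C$ be a field of type $(p,e,Q)$. If a non-zero complex binary form of rank $r$, and of arbitrary degree, has $m$ distinct roots in $\kk\cup\{\infty\}$, then
$$
m<(Q+1)\big(r+8e\log_p(10pr)\big)\,.
$$
In particular, $m<41e(Q+1)r$.
\end{theorem}
\begin{proof}
We may assume that $m>Q+1$. Extend the valuation $v$ of $\kk$ to $\C$. By a \emph{disc of level $j\in\Z$} we mean a set $\{x\in\kk\mid v(x-z)\geq j/e\}$ with $z\in\kk$. It is the union of $Q$ discs of level $j+1$.

Call a disc \emph{heavy} if it contains at least $m/(Q+1)$ of the $m$ given roots. Heavy discs exist, since some disc contains all the finite ones among these roots. A heavy disc contains two distinct roots, so the levels of heavy discs are bounded above. Take a heavy disc of maximal level $j$, with centre $z$. None of its $Q$ subdiscs of level $j+1$ is heavy. It therefore contains fewer than $Qm/(Q+1)$ of the roots, and more than $m/(Q+1)$ of them lie outside it.

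After the substitution $s\mapsto s+zt$, Proposition~\ref{gap} applies with $\alpha=(j-1)/e$, $\beta=j/e$ and $a_0=m/(Q+1)$. This proves the first inequality. The second follows from $\log_p(10pr)\leq1+\log_2(10r)\leq5r$.
\end{proof}

\begin{rem}
The bound grows at the correct rate in each of $r$, $e$ and $Q$ separately. Every form of degree $2r-1$ has rank at most $r$, and it may have $2r-1$ rational roots. For the other two parameters, consider $s^q-t^q$, which has rank $2$ for $q\geq2$ and splits over the $q$th cyclotomic field. That field is of type $(p,p^{j-1}(p-1),p)$ if $q=p^j$, and of type $(p,1,p)$ if $q=p-1$.
\end{rem}

\subsection{Results}

We now combine the above. By Proposition~\ref{types}, the following theorem applies to every Delone set of finite local complexity.

\begin{theorem}\label{main}
Let $\La\subset\R^d$ be a Delone set of type $(p,e,Q)$, and let $m\geq2$.
\begin{itemize}
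\item[(a)] One has
$$
\psi_\La(m)>\frac{m^2}{164e(Q+1)}\qquad\text{and}\qquad
\psi_\La(m)\geq\frac{Qm^2}{2(Q+1)^2}-4em\log_p(10pm)\,.
$$
In particular, for $n\geq1$, every subset of $\La$ with at most $n$ points is determined by its $X$-rays in any set of at least $13\sqrt{e(Q+1)n}$ directions.
\item[(b)] One has
$$
\psi_\La(m)\geq\frac m4\min\Big\{\frac m{2(Q+1)}\,,\ \frac{p^{m/(16e(Q+1))}}{10p}\Big\}\,.
$$
\item[(c)] Let $d=2$ and $\delta\geq1$. Let $F,F'\subset\La$ be finite sets, each of which lies on a curve of degree at most $\delta$. If they have the same $X$-rays in at least
$$
(Q+1)\big(2\delta+8e\log_p(20p\delta)\big)
$$
directions, then $F=F'$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F\neq F'$ be $n$-point subsets of $\La$ with the same $X$-rays in $m$ directions. These are $\La$-directions, so they are defined over a field $\kk$ of type $(p,e,Q)$. Apply Lemma~\ref{plane} to $1_F-1_{F'}$. If $d=2$, only a change of basis is needed. Let $q$ and $r$ be the degree and the rank of the resulting moment form. Proposition~\ref{moment} and Theorem~\ref{roots} give $q\geq m$ and
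\begin{equation}\label{both}
2n\geq r(q+2-r)\geq\frac{rm}2\,,\qquad\frac m{Q+1}<r+8e\log_p(10pr)\,.
\end{equation}

The first inequality in (a) follows from $n\geq rm/4$ and $m<41e(Q+1)r$. It implies the statement on determination, since $13^2>164$. For the second inequality, put
$$
r_0:=\frac m{Q+1}-8e\log_p(10pm)\,.
$$
If $r_0\leq0$, the asserted lower bound is not positive, so let $r_0>0$. One has $r\geq r_0$, by~\eqref{both} if $r\leq m$ and trivially otherwise. The function $x(q+2-x)$ increases for $x\leq(q+2)/2$, and $r$ lies in this range. Therefore
$$
2n\geq r_0(m-r_0)\geq r_0\,\frac{Qm}{Q+1}\geq\frac{Qm^2}{(Q+1)^2}-8em\log_p(10pm)\,.
$$

For (b), note that by~\eqref{both} one of the two numbers $r$ and $8e\log_p(10pr)$ exceeds $m/(2(Q+1))$. Hence $r$ is at least the stated minimum, and $n\geq rm/4$.

In the situation of (c), assume that $F\neq F'$. The set $F\cup F'$ lies on a curve of degree at most $2\delta$, so $r\leq2\delta$ by Proposition~\ref{moment}(c). This contradicts the last inequality in~\eqref{both}.
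\end{proof}

Lattices are of type $(2,1,2)$, so part (a) contains the bound $m^2/9-O(m\log m)$ of~\cite{A}. For the Delone set of Example~\ref{nonflc}, no bound of the kind given in (a) or (c) holds, since the polygons there lie on circles.

\subsection{Application to cyclotomic model sets and an open problem}

Let $N\geq3$ and $\zeta_N:=\exp(2\pi i/N)$. Choose one embedding of $\Q(\zeta_N)$ into $\C$ from each complex conjugate pair other than that of the identity, and let $z^\star$ be the tuple of the images of $z$. A \emph{cyclotomic model set of order $N$} is a translate $\La$ of $\{z\in\Z[\zeta_N]\mid z^\star\in W\}$, where $W$ is non-empty, bounded and contained in the closure of its interior. It is a Delone set, and by Remark~\ref{alg} it has every type of the field $\Q(\zeta_N+\bar\zeta_N)$. We need one further property.

\begin{fact}[{\cite[Sec.~4.5]{H}}]\label{hom}
Every finite subset of $\Q(\zeta_N)$ can be mapped into $\La$ by a map $z\mapsto\lambda z+z_0$ with $\lambda>0$ and $z_0\in\C$.
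\end{fact}

In particular, $\La$ contains an image of any finite subset of $\Z^2\cong\Z+\Z\zeta_N$ under an invertible affine map.

\begin{theorem}\label{cyc}
Let $\La$ be a cyclotomic model set of order $N$.
\begin{itemize}
\item[(a)] One has $\psi_\La(N)=N$. For every $\varepsilon>0$, there are positive constants $c_N$ and $C_\varepsilon$ such that $c_Nm^2\leq\psi_\La(m)\leq C_\varepsilon m^{3+\varepsilon}$ for all $m\geq2$.
\item[(b)] Let $m(\delta)$ be the least $m$ such that any $m$ $X$-rays distinguish the finite subsets of $\La$ that lie on curves of degree at most $\delta$. Then $2\delta\leq m(\delta)\leq C'_N\delta$ for all integers $\delta\geq1$, with a constant $C'_N$.
\item[(c)] Let $N$ be a power of the prime $p$, and let $m\geq2$ and $\lambda\geq1$. If $\psi_\La(m)\leq\lambda m$, then
$$
m\leq\max\big\{8(p+1)\lambda,\ 8pN\log_p(40p\lambda)\big\}\,.
$$
If $m\geq8pN\log_p(5m)$, then $\psi_\La(m)\geq m^2/(8(p+1))$.
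\end{itemize}
\end{theorem}
\begin{proof}
Since $\Q(\zeta_N)$ is dense in $\C$, it contains a number $z$ with argument in $(0,\pi/N)$. The $N$-point sets $\{\zeta_N^jz\mid 0\leq j<N\}$ and $\{\zeta_N^j\bar z\mid 0\leq j<N\}$ are disjoint. Each of the $N$ reflections $y\mapsto\zeta_N^j\bar y$ interchanges them, so they have the same $X$-rays in the $N$ directions perpendicular to the mirrors. Fact~\ref{hom} and R\'enyi's theorem now give $\psi_\La(N)=N$. The lower bound in (a) follows from Theorem~\ref{main}(a). The upper bound follows from Fact~\ref{hom} and the estimate $\psi_{\Z^2}(m)=O(m^{3+\varepsilon})$ of~\cite[Theorem 3.3]{AL}.

The upper bound in (b) follows from Theorem~\ref{main}(c). For the lower bound, consider the vectors $(1,2^j)$ with $1\leq j\leq2\delta-1$. Their subset sums are distinct. The sums with an even number of terms and those with an odd number of terms form two sets with the same $X$-rays in these $2\delta-1$ directions. Each of the two sets lies on $\delta$ vertical lines. It remains to apply Fact~\ref{hom}.

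In (c), the prime $p$ is totally ramified in $\Q(\zeta_N)$, and hence in its maximal real subfield. So $\La$ is of type $(p,e,p)$ with $e=N(p-1)/(2p)$. Since $16e(p+1)\leq8pN$, Theorem~\ref{main}(b) gives
$$
\psi_\La(m)\geq m\,\min\Big\{\frac m{8(p+1)}\,,\ \frac{p^{m/(8pN)}}{40p}\Big\}\,,
$$
from which both assertions follow.
\end{proof}

\begin{ex}
The directions of the vertex sets of the Ammann--Beenker tiling and of the shield tiling are defined over $\Q(\sqrt2)$ and $\Q(\sqrt3)$, respectively. Both fields are of type $(2,2,2)$. For large $n$, their $n$-point subsets are thus determined by any $(3+\varepsilon)\sqrt n$ $X$-rays, as in a lattice. For the Penrose and T\"ubingen triangle tilings, and for icosahedral model sets in $\R^3$, the field is $\Q(\sqrt5)$, which is of type $(2,1,4)$. Here any $(5/\sqrt2+\varepsilon)\sqrt n$ $X$-rays suffice for large $n$.
\end{ex}

\begin{prob}
Find the growth exponent of $\psi_\La$ for lattices and cyclotomic model sets. By Theorem~\ref{cyc}(a), it lies between $2$ and $3$. It would also be interesting to know whether Theorem~\ref{cyc}(c) holds, with absolute constants, for all orders $N$.
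\end{prob}

\section*{Final remark}
The proof of Theorem~\ref{main} uses arithmetic information only about the directions. The positions of the points and the values of the ghost are arbitrary. If the $X$-rays are taken in $\La$-directions, the uniqueness statements therefore remain valid for atoms that are displaced from $\La$. Likewise, every ghost with complex weights for $m$ such directions is supported on more than $m^2/(82e(Q+1))$ points, which covers structures with several kinds of atoms.

\end{document}
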